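\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\ee{\mathbf e}
\newcommand\ol[1]{\overline{#1}}
\newcommand\inv{^{-1}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\re{\operatorname{Re}}
\newcommand\Prig{P_{\mathrm{rig}}}
\newcommand\Psp{P_{\mathrm{sp}}}

\begin{document}
\title[Nonnegative Frobenius-Schur indicators]{Nonnegativity of Higher Frobenius-Schur Indicators for Young Subgroups and Doubles of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
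\subjclass[2020]{18M20, 16T05, 20C30}
\keywords{Fusion category, Frobenius-Schur indicator, Drinfeld double}
\begin{abstract}
Schauenburg's formula gives the higher Frobenius-Schur indicators for an inclusion of finite groups as character sums of undetermined sign. For any Young subgroup of a symmetric group we replace it by a formula without cancellation, which shows that all indicators are nonnegative integers. We then study Courter's conjecture that the same holds for the Drinfeld double of $S_n$. We prove it for all $n$ and all simple modules when the degree of the indicator is a prime, or a power of a prime $p\geq5$. We prove it in every degree for the modules attached to permutations whose nontrivial cycles have distinct lengths.
\end{abstract}
\maketitle

\section{Introduction}

An object $M$ of a pivotal fusion category has a Frobenius-Schur indicator $\nu_m(M)$ in every degree $m\geq1$, the trace of the cyclic rotation on the invariants of $M^{\otimes m}$ \cite{KSZ,NS}. Let $H\subset G$ be finite groups, and let $\mathcal C(G,H)$ be the category of $G$-graded $H$-bimodules. The main theorem of Schauenburg's paper \cite{Sch1} expresses the indicators in $\mathcal C(G,H)$ as character sums. It contains the formula of \cite{KSZ} for Drinfeld doubles. It was extended to all group-theoretical categories in \cite{Sch2}, and for doubles it was recast in terms of character tables in \cite{Sch4}. All these sums involve cancellation and leave the sign of the result open. Negative and nonreal values do occur.

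For symmetric groups one expects more. Scharf \cite{Scharf} proved that all indicators of $S_n$ itself are nonnegative, and computations have suggested two generalizations. The first concerns the inclusions $S_k\subset S_n$. In \cite{Sch1} their indicators are shown to be integers, and are found to be nonnegative for $k=n-2$ and $n\leq9$. Nonnegativity for all $n$ is known in degree two \cite{JM,Tim,Sch3}. The second is the conjecture of Courter \cite{Cou} that all indicators of the double $D(S_n)$ are nonnegative. They are integers by Iovanov, Mason and Montgomery \cite{IMM}, and those of simple modules equal $1$ in degree two by Kashina, Mason and Montgomery \cite{KMM}. The conjecture was checked by computer for $n\leq10$ in \cite{Cou} and for $n\leq18$ in \cite{Sch4}. To our knowledge no degree $m>2$ has been settled for all $n$.

In Section~\ref{sec:young} we settle the first question, for all Young subgroups at once. Theorem~\ref{thm:young} turns Schauenburg's character sum into a sum of multiplicities. The proof is short. It uses the linear characters of centralizers that occur in Scharf's theorem, whose induced characters are the higher Lie characters; see \cite{AHR}.

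The double is much harder, because the analogous identity fails. In Section~\ref{sec:double} we write the relevant class function as a symmetric algebra on a part defined by connected bipartite maps. This proves Courter's conjecture in all degrees for permutations whose nontrivial cycles have distinct lengths (Theorem~\ref{thm:distinct}).

Section~\ref{sec:prime} contains our main result, Theorem~\ref{thm:main}: \emph{every $D(S_n)$-module has nonnegative $m$-th indicator if $m$ is a prime, or a power of a prime $p\geq5$.} We approximate the connected part by a monomial character, and sort the error terms into families of cyclic covers of a fixed map. Frobenius' theorem on normal complements, together with a count in the homology of the underlying surface, shows that in each family the covers with few automorphisms outweigh the errors.

We do not prove the full conjecture. For general modules the remaining degrees, beginning with $m=4$ and $m=6$, stay open; Remark~\ref{rem:open} says where the method stops. Section~\ref{sec:examples} gives two examples.

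\section{Preliminaries}

We work over the complex numbers, write $\ee(x)=\exp(2\pi ix)$, and denote the scalar product of class functions by $\langle\ ,\ \rangle$. Fixed points of a permutation count as cycles, and $C(u)$ is the centralizer of a permutation $u$ in the full symmetric group.

The simple objects of $\mathcal C(G,H)$ have the form $\mathcal F_d(\eta)$, with $d\in G$ and $\eta$ an irreducible character of $S=H\cap dHd\inv$. By \cite[Thm.~4.1]{Sch1},
\begin{equation}\label{eq:sch}
\nu_m(\mathcal F_d(\eta))=\frac1{|S|}\sum_{y\in S}\bigl|\{r\in dH\mid r^m=y\}\bigr|\,\ol\eta(y).
\end{equation}
The diagonal inclusion $S_n\subset S_n\times S_n$ yields the category of $D(S_n)$-modules. Its simple objects are given by $u\in S_n$ and an irreducible character $\chi$ of $C(u)$, and \eqref{eq:sch} becomes
\begin{equation}\label{eq:double}
\nu_m(u,\chi)=\langle\zeta_u,\chi\rangle,\qquad \zeta_u(y)=\bigl|\{a\in S_n\mid a^m=(ua)^m=y\}\bigr|.
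\end{equation}
By \cite[Thm.~6.1]{IMM} these indicators are integers. In other words, $\zeta_u$ is a virtual character of $C(u)$.

Let $y$ be a permutation of a finite set $E$, and let $\ol E$ be its set of cycles. Write the points of $E$ as $(x,i)$ with $x\in\ol E$ and $i\in\Z/k_x$, so that $y(x,i)=(x,i+1)$. The permutations commuting with $y$ are those of the form
\begin{equation}\label{eq:lift}
r(x,i)=(\ol rx,i+\alpha_x),
\end{equation}
where $\ol r$ is a permutation of $\ol E$ preserving the lengths $k_x$, and the $\alpha_x\in\Z/k_x$ are arbitrary. For a cycle $v$ of $\ol r$, let $d_v$ be its length, put $e_v=m/d_v$, and call $c_v=\sum_{x\in v}\alpha_x$ its \emph{holonomy}. Above $v$ we have $r^{d_v}=y^{c_v}$. Therefore, for $j=0,1$,
\begin{equation}\label{eq:power}
r^m=y^j\iff d_v\mid m\text{ and }e_vc_v=j\text{ for all }v.
\end{equation}

The centralizer $C(r)\cong\prod_l(\Z/l)\wr S_{n_l}$ has a linear character $\omega_r$ that is trivial on the groups $S_{n_l}$ and takes the value $\ee(1/l)$ on each $l$-cycle of $r$. If an orbit of $\gen{r,y}$ consists of $g$ cycles of $r$ of length $l$, and $y^g=r^s$ on it, then it contributes the factor $\ee(s/l)$ to $\omega_r(y)$.

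For $c\in\Z/k$ of order $t$, write $c=(k/t)c'$, choose $s$ with $sc'\equiv1\pmod t$, and put $w(c)=\ee(s/t)$. If $c_v=c$, the orbit above $v$ has $k/t$ cycles of length $d_vt$, and $y^{k/t}=r^{d_vs}$ on it. Hence
\begin{equation}\label{eq:omega}
\omega_r(y)=\prod_vw(c_v).
\end{equation}

\begin{Lem}\label{lem:w}
The following hold in $\Z/k$.
\begin{enumerate}
\item For $e\geq1$ we have $\sum_{ec=0}w(c)=|\{c\mid ec=1\}|$.
\item If a prime $p$ divides $k$ and $c_0$ has $p$-power order, then $\sum_{pc=0}w(c_0+c)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
The values of $w$ on the elements of order $t$ sum to $\mu(t)$. So both sides of (1) are $1$ if $\gcd(e,k)=1$, and $0$ otherwise. This also gives (2) when $pc_0=0$. If $c_0$ has order $t\geq p^2$, then $c'$ runs through a coset of $(t/p)\Z/t\Z$ in the sum (2). So does its inverse $s$, and the sum vanishes.
\end{proof}

\section{An indicator formula for Young subgroups}\label{sec:young}

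Let $H\subset S_n$ be the group of all permutations preserving each block of a partition $\{1,\dots,n\}=B_1\sqcup\dots\sqcup B_\ell$. Let $d\in S_n$ and $S=H\cap dHd\inv$. Then $S$ acts on $dH$ by conjugation.

\begin{Thm}\label{thm:young}
Let $\mathfrak R$ be a set of representatives for the $S$-orbits on $\{r\in dH\mid r^m=1\}$. For every irreducible character $\eta$ of $S$,
\begin{equation}\label{eq:young}
\nu_m(\mathcal F_d(\eta))=\sum_{r\in\mathfrak R}\langle\omega_r,\eta\rangle_{S\cap C(r)}.
\end{equation}
In particular, all higher indicators in $\mathcal C(S_n,H)$ are nonnegative integers, and $\nu_m\leq\nu_{m'}$ whenever $m\mid m'$.
\end{Thm}
\begin{proof}
We have $r\in dH$ if and only if $r(B_i)=d(B_i)$ for all $i$. Let $y\in S$. The sets $B_i$ and $d(B_i)$ are unions of cycles of $y$. So for $r\in C(y)$, membership in $dH$ depends only on $\ol r$.

Fix $\ol r$. As $r$ runs through its lifts, the holonomies of the cycles are independent and uniformly distributed. By \eqref{eq:power}, \eqref{eq:omega} and Lemma~\ref{lem:w}(1), the number of lifts with $r^m=y$ equals the sum of $\omega_r(y)$ over the lifts with $r^m=1$. Every root of $y$ commutes with $y$, so summing over $\ol r$ gives
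\[
\bigl|\{r\in dH\mid r^m=y\}\bigr|=\sum_{\substack{r\in dH\cap C(y)\\r^m=1}}\omega_r(y)=\sum_{r\in\mathfrak R}\bigl(\Ind_{S\cap C(r)}^S\omega_r\bigr)(y).
\]
Now apply \eqref{eq:sch} and Frobenius reciprocity.
\end{proof}

The case $H=S_n$ is Scharf's theorem. The inclusions $S_k\subset S_n$ are obtained by taking all blocks but one to be singletons.

\section{The double and its connected part}\label{sec:double}

Fix $m$, and let $u$ be a permutation of a nonempty finite set $E$. A \emph{pair} on $(E,u)$ is a pair $X=(a,b)$ of permutations of $E$ with $b=ua$ and $a^m=b^m=1$. We regard it as a bipartite graph with edge set $E$, whose black vertices are the cycles of $a$ and whose white vertices are the cycles of $b$. Each degree $d_v$ divides $m$, and
\begin{equation}\label{eq:euler}
\sum_{v\text{ black}}d_v=|E|=\sum_{v\text{ white}}d_v.
\end{equation}
Put $A_X=C(a)\cap C(b)\subset C(u)$. A subgroup $K\subset A_X$ gives a quotient pair $X/K$ on $E/K$. If $X$ is connected, then $A_X$ acts freely on $E$. In that case the stabilizer of a cycle of $a$, $b$ or $u$ is cyclic, of order dividing the length of that cycle, and the image of a vertex $v$ in $X/K$ has degree $d_v/|K_v|$.

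\begin{Lem}\label{lem:equi}
Let $y\in C(u)$ have all cycles of length $k$, and let $W=(\ol a,\ol b)$ be a connected pair on $(\ol E,\ol u)$. Let $a$ run through all lifts \eqref{eq:lift} of $\ol a$, and put $b=ua$. There is $\gamma\in\Z/k$ such that the vector of holonomies of $a$ and $b$ is uniformly distributed on the solutions of
\[
\sum_{v\text{ white}}c_v-\sum_{v\text{ black}}c_v=\gamma.
\]
\end{Lem}
\begin{proof}
The map $\alpha\mapsto(c_v)$ is affine, with linear part $\alpha\mapsto(\sum_{x\in v}\alpha_x)_v$. The image of the linear part lies in the subgroup where the black and white sums agree. It is all of that subgroup, as one sees by solving for $\alpha$ on a spanning tree, starting from the leaves.
\end{proof}

We now consider all symmetric groups together. Let $f(E,u,y)$ be a function of a nonempty finite set with two commuting permutations, invariant under bijections. For fixed $(E,u)$ it is a class function on $C(u)$. Put
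\[
\Exp(f)(E,u,y)=\sum_\pi\prod_{B\in\pi}f(B,u,y),\qquad
\Psi_jf(E,u,y)=\sum_{\pi'}f(B',u,y^j).
\]
Here $\pi$ runs through the partitions of $E$ into $\gen{u,y}$-stable blocks. The partition $\pi'$ runs through those into $j$ blocks that are $u$-stable and cyclically permuted by $y$, and $B'$ is any block of $\pi'$. We have $\Psi_1f=f$ and $\Psi_i\Psi_j=\Psi_{ij}$.

Let $\zeta(E,u,y)$ be the number of solutions $a$ in \eqref{eq:double}, and let $\zeta^c$ count those for which $\gen{a,u}$ is transitive. Decomposition into orbits gives $\zeta=\Exp(\zeta^c)$. Define the \emph{connected part} $L$, recursively in $|E|$, by
\begin{equation}\label{eq:L}
\zeta^c=\sum_{j\geq1}\Psi_jL.
\end{equation}

\begin{Lem}\label{lem:reduce}
Let $\mathcal K$ be a class of sets with a permutation $(E,u)$, closed under isomorphism and under passing to nonempty $u$-stable subsets. Suppose that $\re\langle L,\chi\rangle\geq0$ for all $(E,u)\in\mathcal K$ and all irreducible characters $\chi$ of $C(u)$. Then $L$ and $\zeta$ are characters (or zero) for all $(E,u)\in\mathcal K$.
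\end{Lem}
\begin{proof}
We use induction on $|E|$. For proper $u$-stable subsets $B$, the function $L$ is afforded by modules $M(B,u)$, which we can choose functorially for isomorphisms. The group $C(u)$ acts on $\bigoplus_\pi\bigotimes_{B\in\pi}M(B,u)$, where $\pi$ runs through the partitions of $E$ into at least two $u$-stable blocks. Only partitions preserved by $y$ contribute to the trace of $y$, and an orbit of $j$ blocks contributes a factor $L(B,u,y^j)$. So this module has character $\Exp(\sum_j\Psi_jL)-L=\zeta-L$.

Since $\zeta$ is a virtual character, so is $L$. By hypothesis $L$ is then a character, and hence so is $\zeta$.
\end{proof}

The next statement replaces the equations $a^m=b^m=y$ by $a^m=b^m=1$. The linear algebra behind it is essentially that in the proof of \cite[Thm.~6.1]{IMM}.

\begin{Prop}\label{prop:untwist}
Let $y\in C(u)$ have order $k$. Then $\zeta^c(E,u,y)$ is the number of pairs $X$ on $(E,u)$ such that $y\in A_X$, the quotient $W=X/\gen y$ is connected, and $\gcd(e_v,k)=1$ for every vertex $v$ of $W$.
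\end{Prop}
\begin{proof}
Both numbers vanish unless all cycles of $y$ have length $k$. A solution of $a^m=(ua)^m=y$ induces a pair $W$ on $\ol E$, and the solution is transitive if and only if $W$ is connected. Fix a connected $W$. By \eqref{eq:power}, solutions above $W$ exist only if all $e_v$ are prime to $k$. In that case they are the lifts with $c_v=e_v\inv$ for all $v$, while the pairs above $W$ are the lifts with all $c_v=0$.

By \eqref{eq:euler} for $W$, the black and white sums of the $1/e_v$ agree in $\Q$. The denominators are prime to $k$, so the sums agree modulo $k$. By Lemma~\ref{lem:equi} the two sets of lifts have the same size.
\end{proof}

We will compare $L$ with the monomial character
\[
N(E,u,y)=\sum_{\substack{X=(a,b)\text{ connected}\\y\in A_X}}\omega_b(y).
\]
If $X/\gen y$ is connected and $X$ has $j$ components, then $y$ permutes them cyclically. The pair $X$ is determined by its restriction to one component $B$, and $\omega_b(y)=\omega_{b|_B}(y^j|_B)$. Therefore
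\begin{equation}\label{eq:PsiN}
\sum_{j\geq1}\Psi_jN(E,u,y)=\sum_{\substack{X:\ y\in A_X\\X/\gen y\text{ connected}}}\omega_b(y).
\end{equation}

\begin{Thm}\label{thm:distinct}
Suppose that the cycles of $u\in S_n$ of length greater than one have pairwise distinct lengths. Then $\nu_m(u,\chi)\geq0$ for all $m$ and all irreducible characters $\chi$ of $C(u)$.
\end{Thm}
\begin{proof}
We apply Lemma~\ref{lem:reduce} to the class of these permutations. For $u=1$, the proof of Theorem~\ref{thm:young} and \eqref{eq:PsiN} give $\zeta=\Exp(\sum_j\Psi_jN)$. So $L=N$ is a character.

Let $u\neq1$. Then $(E,u)$ is not a union of two or more isomorphic blocks. So $L=\zeta^c$, and all pairs counted in Proposition~\ref{prop:untwist} are connected. For a connected pair $X$, the group $A_X$ stabilizes a nontrivial cycle of $u$, and is therefore cyclic.

An element $y\in A_X$ satisfies the condition of that proposition if and only if, for every prime $p$ dividing its order, $p$ divides none of the numbers $e_v$ of $X$ and the subgroup of order $p$ in $A_X$ fixes no vertex. These elements form a subgroup $A_X^0$. Hence
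\[
|C(u)|\,\langle L,\chi\rangle=\sum_X\sum_{y\in A_X^0}\ol\chi(y)\geq0.\qedhere
\]
\end{proof}

\section{Indicators of prime power degree}\label{sec:prime}

\begin{Thm}\label{thm:main}
Let $m$ be a prime, or a power of a prime $p\geq5$. Then $\nu_m(M)$ is a nonnegative integer for every $n$ and every finite-dimensional $D(S_n)$-module $M$.
\end{Thm}

The case $m=2$ is in \cite{KMM}, and $m=1$ is trivial. From now on $m>1$ is a power of an odd prime $p$. By Lemma~\ref{lem:reduce} it suffices to prove $\re\langle L,\chi\rangle\geq0$ for every $(E,u)$ and every irreducible character $\chi$ of $C(u)$.

\subsection{The error term}

Call a vertex \emph{short} if its degree is less than $m$. Call a connected pair \emph{one-sided} if it has short vertices and they all have the same colour. If $d_0$ is the least degree in a one-sided pair, then reducing \eqref{eq:euler} modulo $pd_0$ shows that
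\begin{equation}\label{eq:pdiv}
p\text{ divides the number of vertices of degree }d_0.
\end{equation}
In particular, no connected pair has exactly one short vertex.

Let $X$ be connected and $y\in A_X$. Vertex stabilizers in $A_X$ are $p$-groups, which has two consequences.
\begin{itemize}
\item[(A)] If the order of $y$ is prime to $p$, then $\gen y$ acts freely on the vertices, and $X\to X/\gen y$ preserves degrees.
\item[(B)] If $\gen y$ has a subgroup $Z$ of order $p$, then a vertex of $X$ has short image in $X/\gen y$ if and only if it has short image in $X/Z$.
\end{itemize}

For any pair $X$, call a subgroup $Z\subset A_X$ of order $p$ \emph{critical} if $X/Z$ is connected and one-sided. Then $Z$ acts freely on $E$, and $X$ is either connected or has $p$ components. Put
\[
Y(X,Z)=\{y\in A_X\mid Z\subset\gen y\},
\]
where for disconnected $X$ we keep only those $y$ whose order is not divisible by $p^2$.

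\begin{Prop}\label{prop:error}
For $y\in C(u)$ we have
\[
L(E,u,y)=N(E,u,y)-\sum_{(X,Z):\ y\in Y(X,Z)}\omega_b(y),
\]
where $X=(a,b)$ runs through the pairs on $(E,u)$ and $Z$ through their critical subgroups.
\end{Prop}
\begin{proof}
Let $k$ be the order of $y$, and sort the terms on the right of \eqref{eq:PsiN} by $W=X/\gen y$.

If $p\nmid k$, or if $W$ has no short vertex, then all holonomies vanish and $\omega_b(y)=1$. These terms add up to $\zeta^c$ by Proposition~\ref{prop:untwist}.

Suppose that $p\mid k$ and that $W$ has a short black vertex $v$ and a short white vertex $v'$. By Lemma~\ref{lem:equi} and \eqref{eq:power}, the distribution of the holonomies of the pairs above $W$ is invariant under adding one and the same element of order $p$ to $c_v$ and $c_{v'}$. Only white vertices enter the product \eqref{eq:omega} for $\omega_b(y)$. So these terms cancel by Lemma~\ref{lem:w}(2).

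There remain the terms with $p\mid k$ and $W$ one-sided. Split the part of $N$ where $X/\gen y$ is one-sided as $N'+N''$, with $p$ dividing the order of $y$ in $N'$ and not in $N''$. The remaining terms are then $\sum_j\Psi_jN'+\sum_{p\mid j}\Psi_jN''$. Thus $\zeta^c=\sum_j\Psi_j(N-N'-\Psi_pN'')$, which means that
\[
L=N-N'-\Psi_pN''.
\]

By (B), $N'$ is the part of the stated sum with $X$ connected. By (A), a term of $\Psi_pN''$ is a pair with $p$ one-sided components, permuted cyclically by $y$, such that $y^p$ has order prime to $p$. Such a term belongs to the part with $X$ disconnected. Conversely, if $X$ is disconnected and $y\in Y(X,Z)$, then $y^p$ commutes with $Z$ and has order prime to $p$. It therefore preserves each of the $p$ components, and we obtain a term of $\Psi_pN''$.
\end{proof}

\subsection{Families of covers}

Fix $(E,u)$ and $\chi$, and let $M_\chi$ be a module affording $\chi$. A connected pair $X$ contributes the nonnegative number $\sum_{y\in A_X}\omega_b(y)\ol\chi(y)$ to $|C(u)|\langle N,\chi\rangle$. If $X$ has critical subgroups, divide this number equally among them, and call each share $\beta(X)$. For disconnected $X$ put $\beta(X)=0$. Define the \emph{cost} and the \emph{score} of $(X,Z)$ by
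\[
K(X,Z)=\frac1{\chi(1)}\re\sum_{y\in Y(X,Z)}\omega_b(y)\ol\chi(y),\qquad s(X,Z)=\frac{\beta(X)}{\chi(1)}-K(X,Z).
\]
By Proposition~\ref{prop:error} it suffices to show that the sum of all scores is nonnegative.

We do this one family at a time. Fix a subgroup $Z=\gen z\subset C(u)$ of order $p$ acting freely on $E$, and a one-sided pair $W=(\ol a,\ol b)$ on $(E/Z,\ol u)$. Let $\mathcal X$ be the set of pairs $X$ on $(E,u)$ with $Z\subset A_X$ and $X/Z=W$. All probabilities and means below refer to the uniform distribution on $\mathcal X$.

Call $X\in\mathcal X$ \emph{ordinary} if it is connected and $Z$ is its own normalizer in $A_X$, and \emph{special} otherwise. Call it \emph{rigid} if it is connected and $A_X=Z$. Put
\[
\tau=\max_{1\neq z'\in Z}\frac{|\chi(z')|}{\chi(1)}\leq1,\qquad t(X)=|Y(X,Z)\setminus Z|.
\]

\begin{Lem}\label{lem:score}
Every $X\in\mathcal X$ has score at least $-(p-1)\tau-t(X)$. An ordinary $X$ has score at least $\tau$, and a rigid $X$ has score $1$.
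\end{Lem}
\begin{proof}
The first claim follows from $\beta(X)\geq0$. Let $X$ be ordinary. By Frobenius' theorem \cite[Thm.~7.2]{Isa}, a self-normalizing subgroup of prime order has a normal complement. So $A_X=Q\rtimes Z$, where $Q$ has order prime to $p$ and may be trivial. For $1\neq z'\in Z$ the coset $z'Q$ is the conjugacy class of $z'$.

The critical subgroups of $X$ are the $|Q|$ conjugates of $Z$. They have equal scores, and their sets $Y$ partition $A_X\setminus Q$. Moreover $\omega_b$ has $p$-power order, so it is trivial on $Q$. Hence
\[
\chi(1)\,s(X,Z)=\frac1{|Q|}\sum_{y\in Q}\ol\chi(y)=\dim M_\chi^Q.
\]
If $X$ is rigid, this is $\chi(1)$. In general $\chi(z')$ equals the mean of $\chi$ on $z'Q$, which is the trace of $z'$ on $M_\chi^Q$. So $\dim M_\chi^Q\geq|\chi(z')|$.
\end{proof}

Let $\Prig$ and $\Psp$ be the proportions of rigid and of special members, and let $T$ be the mean of $t(X)$. By the lemma, the mean score is at least
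\begin{multline*}
\Prig+(1-\Psp-\Prig)\tau-(p-1)\Psp\tau-T\\
=(1-\tau)(\Prig-T)+\tau(1-p\Psp-T).
\end{multline*}
It is therefore nonnegative as soon as
\begin{equation}\label{eq:goal}
T\leq\Prig\qquad\text{and}\qquad p\Psp+T\leq1.
\end{equation}
These conditions no longer involve $\chi$. We will verify them in all cases but one, which is treated directly.

Let $\Gamma=A_W$. Let $V$ be the set of short vertices of $W$, let $V_0\subset V$ be the set of those of least degree $d_0$, and put $f=|V_0|$. By \eqref{eq:pdiv}, $p\mid f$. By \eqref{eq:power}, the members of $\mathcal X$ are the lifts whose holonomy, taken with respect to $z$, vanishes outside $V$. By Lemma~\ref{lem:equi}, their holonomy vector $c\in\F_p^V$ is uniformly distributed on a hyperplane $\sum_vc_v=\gamma$.

We say that $h\in\Gamma$ \emph{lifts} to $X$ if it is induced by an element of $A_X$ commuting with $z$. This implies $c\circ h=c$.

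\begin{Lem}\label{lem:facts}
Let $X\in\mathcal X$.
\begin{enumerate}
\item If $X$ is special, then $c=0$, or an element of $\Gamma$ of order $p$ lifts, or $c\circ h=\lambda c$ for some $h\in\Gamma$ of prime order $q\neq p$ and some $\lambda\in\F_p$ with $\lambda^q=1$.
\item Each $y\in Y(X,Z)\setminus Z$ induces an element $h\neq1$ of $\Gamma$. The quotient $W/\gen h$ is one-sided, and its short vertices are the orbits of $h$ on $V$. A given $h$ comes from at most $p$ elements $y$, and from at most $p-1$ if its order is prime to $p$.
\item If $c$ has exactly one zero on $V_0$, then $X$ is connected and $|A_X|$ divides $pd_0$. It is rigid unless an element of $\Gamma$ of order $p$ lifts.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $X$ is disconnected, then $c=0$. Otherwise $N_{A_X}(Z)/Z$ is a nontrivial subgroup of $\Gamma$. Take $h$ in it of prime order $q$, induced by $\tilde h$ with $\tilde hz\tilde h\inv=z^\lambda$. Then $\lambda^q=1$ and $c\circ h=\lambda c$. If $q=p$, then $\lambda=1$.

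(2) The group $\gen{a,b,z}$ is transitive, so its centralizer acts freely on $E$. Hence two lifts of the same element of $\Gamma$ differ by an element of $Z$. If $h$ has order prime to $p$, then so does one of its $p$ lifts, and that lift is not in $Y(X,Z)$. The claims on $W/\gen h$ follow from (B) if $X$ is connected. If $X$ is disconnected, then $h$ has order prime to $p$, and they follow from (A) applied to $W$.

(3) Since $c\neq0$, the pair $X$ is connected. A vertex $v$ of $W$ is covered by $p$ vertices of degree $d_v$ if $c_v=0$, and by one of degree $pd_v$ otherwise. So $X$ has exactly $p$ vertices of degree $d_0$, and $A_X$ acts freely on their $pd_0$ edges. In particular $A_X$ is a $p$-group. If $A_X\neq Z$, the centralizer of $Z$ in $A_X$ is therefore larger than $Z$.
\end{proof}

\subsection{The case $p\geq5$}

We use the surface associated with a bipartite map; see \cite[Ch.~1]{LZ}. Order the edges cyclically by $\ol a$ at the black vertices and by $\ol b\inv$ at the white ones. This embeds $W$ in a closed oriented surface $\Sigma$, of genus $g$ say. Its faces correspond to the cycles of $\ol u$, and the edge $x$ lies between the faces corresponding to $x$ and to $\ol ax$. The group $\Gamma$ acts faithfully on $\Sigma$ and preserves the orientation. Put
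\[
\kappa=2g-2+|V|\geq p-2.
\]
For a subgroup $J\subset\Gamma$, define $\kappa_J$ in the same way from $\Sigma/J$ and $V/J$. The Riemann-Hurwitz formula reads
\begin{equation}\label{eq:RH}
\frac{\kappa}{|J|}=\kappa_J+\sum_i\Bigl(1-\frac1{n_i}\Bigr),
\end{equation}
where the $n_i\geq2$ are the stabilizer orders of the nonfree orbits on $\Sigma\setminus V$.

\begin{Lem}\label{lem:surface}
Let $p\geq5$.
\begin{enumerate}
\item $|\Gamma|\leq10\kappa/3$.
\item An element $h\neq1$ of $\Gamma$ lifts with probability at most $p^{-\kappa/2}$. If $p$ divides its order, the probability is at most $\min(p^{-3\kappa/5},p^{2-p})$.
\item If $\kappa<2p-2$, then $T=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Take $J=\Gamma$ in \eqref{eq:RH}. If $\kappa_\Gamma\geq0$, the right side is positive and hence at least $1/2$. Otherwise $\kappa_\Gamma=-1$, the set $V$ is a single orbit, and there are at least two $n_i$. Since $W/\Gamma$ cannot have exactly one short vertex, some vertex outside $V$ has a nontrivial stabilizer, of order at least $5$. The right side is then at least $-1+\frac45+\frac12=\frac3{10}$.

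(2) Orient the edges from black to white. The parameters $\alpha$ in \eqref{eq:lift} of the members of $\mathcal X$ form a coset of the space $U$ of $1$-chains over $\F_p$ whose boundary is supported on $V$. The quotient of $U$ by the boundaries of faces is $\mathcal H=H_1(\Sigma,V;\F_p)$.

The permutation $(x,i)\mapsto(hx,i+\epsilon_x)$ commutes with $a$ if and only if $\alpha\circ h-\alpha=\epsilon\circ\ol a-\epsilon$, and similarly for $b$. Suppose that $h$ lifts to two members whose parameters differ by $\delta\in U$. Subtracting the equations, we find a function $\epsilon$ with
\[
\delta\circ h-\delta=\epsilon\circ\ol a-\epsilon=\epsilon\circ\ol b-\epsilon.
\]
Thus $\epsilon$ is constant on the cycles of $\ol u$, and $\delta\circ h-\delta$ is a boundary. So $h$ lifts with probability at most $p^{-\varrho}$, where $\varrho$ is the rank of $h-1$ on $\mathcal H$.

If $h$ lifts then so do its powers, so we may assume that $J=\gen h$ has prime order $q$. The space $\mathcal H$ is the reduction of the lattice $\Lambda=H_1(\Sigma,V;\Z)$, which has rank $\kappa+1$. The $J$-invariants of $\Lambda\otimes\Q$ are $H_1(\Sigma/J,V/J;\Q)$, of dimension $\kappa_J+1$. By \eqref{eq:RH}, $\kappa-\kappa_J\geq(1-1/q)\kappa$. If $q\neq p$, we conclude that $\varrho=\kappa-\kappa_J\geq\kappa/2$.

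If $q=p$, let $\Lambda'\subset\Lambda$ be the kernel of $1+h+\dots+h^{p-1}$. It is a saturated sublattice of rank $\kappa-\kappa_J$, and a torsion-free, hence projective, module over $\Z[\ee(1/p)]$. So $\Lambda'/p\Lambda'\subset\mathcal H$ is a nonzero free module over $\F_p[h]/(h-1)^{p-1}$. This gives $\varrho\geq p-2$, and also
\[
\varrho\geq\frac{p-2}{p-1}(\kappa-\kappa_J)\geq\frac{p-2}p\,\kappa\geq\frac35\,\kappa.
\]

(3) Let $h$ be as in Lemma~\ref{lem:facts}(2). By \eqref{eq:pdiv} it has at least $p$ orbits on $V$. If its order is prime to $p$, then $|V|\geq2p$ by (A), and $\kappa\geq2p-2$. Otherwise \eqref{eq:RH} gives $\kappa\geq p(p-2)\geq2p-2$.
\end{proof}

We can now verify \eqref{eq:goal}. Let $P_1$ be the probability that some element of order $p$ lifts. Let $P_2$ be the probability that $c|_{V_0}$ is zero or an eigenvector of an element of $\Gamma$ of prime order $q\neq p$. Then $\Psp\leq P_1+P_2$ by Lemma~\ref{lem:facts}(1).

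Each value of $c|_{V_0}$ has probability at most $p^{1-f}$, and an element of prime order $q\neq p$ acts freely on $V_0$. If $f=p$ there is no such element, and $pP_2\leq p^{2-p}$.

Let $f\geq2p$. The eigenspaces of an element of order $q$ in $\F_p^{V_0}$ have dimension $f/q$. There are two of them if $q=2$, and fewer than $p$ in any case, so their union has at most $2p^{f/2}$ elements. In the permutation group induced by $\Gamma$ on $V_0$, a point stabilizer is a cyclic $p$-group acting faithfully on $f-1$ points. It has a regular orbit, so its order is at most $f-p$. The induced group thus has order at most $f(f-p)$, and
\[
pP_2\leq2f(f-p)\,p^{2-f/2}\leq\tfrac45,
\]
the largest value occurring for $p=5$, $f=10$. Hence $pP_2\leq4/5$ for every $f$.

Suppose first that $\kappa<2p-2$. Then $f=p$ and $T=0$. By Lemma~\ref{lem:surface}(1), $\Gamma$ has fewer than seven subgroups of order $p$. So $p\Psp\leq7p^{3-p}+p^{2-p}<1$, and \eqref{eq:goal} holds.

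Now let $\kappa\geq2p-2\geq8$. By Lemmas~\ref{lem:facts}(2) and \ref{lem:surface}(2), an element $h\neq1$ of order prime to $p$ contributes at most $(p-1)p^{-\kappa/2}$ to $T+pP_1$. Any other $h\neq1$ contributes at most $2p\cdot p^{-3\kappa/5}$, which is smaller because $p^{\kappa/10}\geq5^{4/5}>5/2$. Therefore
\[
T+pP_1\leq B:=\tfrac{10}3\kappa(p-1)p^{-\kappa/2}\leq\tfrac{10}3\cdot8\cdot4\cdot5^{-4}<\tfrac15.
\]
This proves $p\Psp+T\leq1$.

Finally, let $P_0$ be the probability that $c$ has exactly one zero on $V_0$. Summing over additive characters shows that at least $((p-1)^{f-1}-(p-1))/p$ tuples of $f-1$ nonzero elements of $\F_p$ have any prescribed sum. Conditioning on the coordinates outside $V_0$, we get
\begin{equation}\label{eq:onezero}
P_0\geq f\,\frac{(p-1)^{f-1}-(p-1)}{p^f}.
\end{equation}
The function $x(1-1/p)^{x-1}$ decreases on the integers $x\geq p$, and $p\leq f\leq\kappa+2$. So
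\[
P_0\geq\frac{63}{64}\cdot\frac fp\Bigl(1-\frac1p\Bigr)^{f-1}\geq\frac{63}{64}\cdot\frac\kappa p\Bigl(1-\frac1p\Bigr)^{\kappa+1},
\]
and consequently
\[
\frac B{P_0}\leq\frac{640}{189}\,p^2\Bigl(\frac{\sqrt p}{p-1}\Bigr)^{\kappa}\leq\frac{640}{189}\cdot25\cdot\Bigl(\frac5{16}\Bigr)^4<1.
\]
By Lemma~\ref{lem:facts}(3), $\Prig\geq P_0-P_1\geq B-P_1\geq T$. This establishes \eqref{eq:goal}, and Theorem~\ref{thm:main} for $p\geq5$.

\subsection{The case $m=3$}

Now $V=V_0$ consists of vertices of degree one. So $\Gamma$ acts freely on $V$, and $|\Gamma|$ divides $f$. Let $R^*$, $S^*$, $T^*$ be the products of $\Prig$, $\Psp$, $T$ with $3^{f-1}$, the number of possible vectors $c$. Then \eqref{eq:goal} reads $T^*\leq R^*$ and $3S^*+T^*\leq3^{f-1}$. Lemma~\ref{lem:facts} gives the following bounds.
\begin{itemize}
\item A member whose vector has exactly one zero is rigid. The estimate \eqref{eq:onezero} also holds for $p=3$, so $R^*\geq f(2^{f-1}-2)/3$.
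\item A subgroup of order two contributes at most $3^{f/2}+3^{f/2-1}$ to $S^*$, and one of odd prime order $q$ at most $3^{f/q}$. These counts include $c=0$. If $\Gamma=1$, then $S^*\leq1$.
\item By \eqref{eq:pdiv}, an element of order $r$ contributes to $T^*$ only if $3$ divides $f/r$. It contributes at most $2\cdot3^{f/2-1}$ if $r=2$, and at most $3^{f/r+1}$ if $r>2$.
\end{itemize}
We obtain:
\[
\begin{array}{|l|c|c|c|}
\hline
&R^*\geq&S^*\leq&T^*\leq\\
\hline
f=3&2&3&0\\
f=6,\ \Gamma\text{ cyclic}&60&45&18\\
f=6,\ \Gamma\cong S_3,\ \gamma\neq0&60&27&54\\
f=9&762&108&648\\
f\geq12&f(2^{f-1}-2)/3&\frac43f\,3^{f/2}&(f-1)3^{f/2}\\
\hline
\end{array}
\]
In the third row we used that a vector negated by an involution, or fixed by an element of order three, has sum zero. Both inequalities hold in every row. In the last row, $T^*\leq R^*$ amounts to $8019\leq8184$ for $f=12$, and follows from $3^{f/2}\leq(2^{f-1}-2)/3$ for $f\geq15$.

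There remains the case $f=6$, $\Gamma\cong S_3$, $\gamma=0$, where we add up the scores directly. Here $\omega_b(z)=\ee(\sum_{v\text{ white}}c_v/3)=1$, and $\omega_b$ is trivial on involutions. Let $h_1,h_2,h_3$ be the involutions of $\Gamma$. They are the only elements that can be induced by $Y(X,Z)\setminus Z$.

If $h_i$ lifts to some member, it is induced by an involution $\tilde h_i\in C(u)\cap C(z)$. The elements of $C(u)\cap C(z)$ inducing $1$ or $h_i$ form a group of order twice a power of three, so by Sylow's theorem all such involutions are conjugate in it. Hence the numbers
\[
\sigma_0=\frac{\re\chi(z)}{\chi(1)},\qquad\sigma_i=\frac{\re\chi(z\tilde h_i)}{\chi(1)}
\]
do not depend on $X$; put $\sigma_i=0$ if $h_i$ never lifts. The cost of $X$ is
\[
K(X,Z)=2\sigma_0+2\sum_{i:\ h_i\text{ lifts to }X}\sigma_i.
\]

Among the members with a given $h_i$-invariant vector $c$, let $\theta_i$ be the proportion to which $h_i$ lifts. It does not depend on $c$. Indeed, take a change of the parameter $\alpha$ that transforms one invariant vector into another. Averaging over $\gen{h_i}$ makes this change $h_i$-invariant, and an invariant change does not affect whether $h_i$ lifts.

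We divide the $243$ vectors $c$ into four classes. For each class we bound the sum, over its vectors, of the mean score of the members with that vector.
\begin{enumerate}
\item The three constant vectors. Since $s\geq-K$, they contribute at least $-6\sigma_0-6\sum_i\theta_i\sigma_i$.
\item The nonconstant vectors fixed by an involution. There are six for each $h_i$, taking the three values $0,1,2$ on its three orbits. Such a vector is an eigenvector of no other nontrivial element of $\Gamma$. A corresponding $X$ is connected and has six vertices of degree one, so $A_X$ is $Z$ or $Z\times\gen{\tilde h_i}$. Its score is accordingly $1\geq\sigma_0$ or $1+\chi(\tilde h_i)/\chi(1)\geq\sigma_0+\sigma_i$. The last inequality bounds the trace of $z$ on the fixed space of $\tilde h_i$ by the dimension of that space. This class contributes at least $18\sigma_0+6\sum_i\theta_i\sigma_i$.
\item The remaining eigenvectors of nontrivial elements of $\Gamma$. The $(-1)$-eigenspaces of the $h_i$ have $27$ elements each, and any two meet in the same line, so they contain $74$ nonzero vectors. The fixed space of the subgroup of order three contains four further nonconstant vectors. No involution lifts here, so these $78$ vectors contribute at least $-156\sigma_0$.
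\item The other $144$ vectors. Their members are ordinary, so they contribute at least $144\tau$.
\end{enumerate}
The total is at least $144(\tau-\sigma_0)\geq0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{Rem}\label{rem:open}
Lemma~\ref{lem:reduce} and Proposition~\ref{prop:untwist} hold for all $m$. If $m$ has two prime factors, however, the analogue of \eqref{eq:pdiv} fails, and the families can be too small for our estimates. For higher powers of $2$ and $3$ the rank bound in Lemma~\ref{lem:surface} is too weak. We do not know whether $L$ is always a character.
\end{Rem}

\section{Example calculations}\label{sec:examples}

\begin{Expl}
Let $H=S_{n-1}\subset S_n$ and $d=(n-1,n)$. Then $S=S_{n-2}$ and $dH=\{r\mid r(n)=n-1\}$. Sort the elements $r$ in \eqref{eq:young} by the length $l$ of the cycle through $n$. The group $S\cap C(r)$ fixes this cycle pointwise, and on the other $n-l$ points $r$ is an arbitrary solution of $r^m=1$. Thus
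\[
\nu_m(\mathcal F_d(\eta))=\sum_{\substack{l\mid m\\2\leq l\leq n}}\nu_m\bigl(\eta|_{S_{n-l}}\bigr),
\]
with ordinary indicators of symmetric groups on the right. For $n=6$ and $m=4$ this is $\nu_4(\eta)+\eta(1)$. On the characters of $S_4$ of degrees $1,1,2,3,3$ it takes the values $2,2,3,5,5$, in agreement with the table for $d=(5\,6)$ in \cite{Sch1}.
\end{Expl}

\begin{Expl}
The error term in Proposition~\ref{prop:error} need not vanish. Let $m=3$, let $u\in S_9$ be a $9$-cycle, and let $z=u^3$. Then $\gamma=1$ in Lemma~\ref{lem:equi}, and the possible quotients by $\gen z$ are $(1,\ol u)$, $(\ol u,\ol u^2)$ and $(\ol u^2,1)$. The second has no short vertex and no pair above it, so $\zeta_u(z)=L(z)=0$. The other two are one-sided, with nine pairs above each, and $N(z)=9+9\,\ee(1/3)$.
\end{Expl}

\end{document}
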